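\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Diffs}{\mathcal{D}^s}
\newcommand{\Pad}{\widetilde{\mathcal{D}}^s}
\newcommand{\Padc}{\widetilde{\mathcal{D}}^s_{\theta}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sop}{S_{\theta}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Geodesics on the contactomorphism group]{Existence and continuation of geodesics on the contactomorphism group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Arnold~\cite{arnold} observed that an ideal fluid moves along geodesics of a right-invariant metric on the group of volume-preserving diffeomorphisms. Ebin and Marsden~\cite{EM} turned this observation into an existence theorem by solving the geodesic equation as an ordinary differential equation on a Hilbert manifold. Ebin and Preston~\cite{EP} carried out the same program for the diffeomorphisms that preserve a contact structure. Here we give a short proof of their two main theorems.

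Let $M$ be a compact manifold without boundary of dimension $2n+1$, with contact form $\theta$, Reeb field $E$, and an associated Riemannian metric. Fix an integer $s>n+3/2$. The group in question is
$$
\Padc=\{(\eta,\Lambda)\in \Diffs\times H^s \mid \eta^*\theta=e^{\Lambda}\theta\},
$$
where $\Diffs$ consists of the diffeomorphisms of $M$ of Sobolev class $H^s$. A function $f$ on $M$ generates a contact vector field $u=\Sop f$, and the Euler-Arnold equation of the group is
\begin{equation}\label{main}
m_t+u(m)+(n+2)\,mE(f)=0,\qquad m=Lf,\qquad L=1-\Delta .
\end{equation}
For $n=0$ this is the Camassa-Holm equation~\cite{CH}.

The first theorem of Ebin and Preston~\cite[Theorem 3.1]{EP} says that geodesics are integral curves of a $C^\infty$ vector field on $\Padc$, so that \eqref{main} can be solved for a short time from any $f_0\in H^{s+1}$. The second~\cite[Theorem 3.3]{EP} says that the solution persists as long as $\int\norm{E(f)}_{L^\infty}\,dt$ is finite. We prove these as Theorems \ref{local} and \ref{global}, for all $n\ge0$ and all integers $s>n+3/2$, which is the range treated in \cite{EP}.

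Most of the work in \cite{EP} goes into the second theorem. Following Kato~\cite{kato}, that proof passes from pointwise bounds on the Green kernel of $L$ to a quasi-Lipschitz bound on $u$, then to H\"older bounds on the flow and its inverse, a Schauder estimate for $f$, a $C^1$ bound on $m$, and finally a Sobolev energy estimate. We keep only the energy estimate. Everything before it is replaced by one application of the maximum principle to the heat equation, so that we need no kernel bounds, H\"older spaces, or singular integrals. The energy estimate itself is obtained in Lagrangian variables, where it needs no regularization. Dropping the $C^1$ bound has a further benefit: that bound starts from $\norm{m_0}_{C^1}$, which the hypothesis $m_0\in H^{s-1}$ controls only for $s\ge n+3$, whereas our argument applies equally to $s=n+2$.

For the first theorem, \cite{EP} inverts a differential operator on the tangent bundle of the submanifold $\Padc$. We use instead a single identity between scalar operators, formula \eqref{key}. It shows that the vector field is smooth on all of $\Diffs\times H^s$, and the contact condition then appears as a conservation law.

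The individual devices are classical. The first-order form of the geodesic equation is taken from \cite{EP}. Twisted operators come from \cite{EM}, and the commutator formula for their derivative can be found in \cite{EK,BBCEK}. Closing an energy estimate with a logarithmic inequality is the method of Beale, Kato, and Majda~\cite{BKM}. Such inequalities go back to Brezis and Gallou\"et~\cite{BG}, and on manifolds they are usually obtained from pseudodifferential operators~\cite[Chapters 13 and 17]{taylor}. Our proof of the one we need is a semigroup version of the usual frequency splitting, based on Bernstein's auxiliary function in the form familiar from Shi's estimates~\cite{shi}. What we contribute is the combination. No result of \cite{EP} is used.

\section{Basic constructions}

\subsection{Contact vector fields and the geodesic equation}

We refer to \cite{geiges,blair} for contact geometry. The Reeb field is determined by $\theta(E)=1$ and $\iota_Ed\theta=0$, and the field $u=\Sop f$ by
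\begin{equation}\label{Sdef}
\theta(u)=f,\qquad \iota_ud\theta=E(f)\theta-df .
\end{equation}
Thus $\Sop$ is a first-order differential operator with smooth coefficients, and Cartan's formula gives $\Lie_u\theta=E(f)\theta$. The Lie algebra of the group consists of the pairs $(\Sop f,E(f))$. In terms of the stream functions $f$, the bracket of vector fields becomes the skew-symmetric operation
$$
\{f,g\}=\theta([\Sop f,\Sop g])=u(g)-gE(f).
$$

The metric is \emph{associated} if $\theta=\langle\cdot,E\rangle$ and $d\theta(v,w)=\langle v,\phi w\rangle$ for a tensor $\phi$ with $\phi^2=-I+\theta\otimes E$. Then $E$ is a unit normal to $\ker\theta$, and $\phi$ is an orthogonal complex structure on $\ker\theta$. It follows that the volume form $\mu$ is a constant multiple of $\theta\wedge(d\theta)^n$, whence
\begin{equation}\label{div}
\diver u=(n+1)E(f).
\end{equation}
It also follows that $u=fE-\phi\nabla f$, so that $|u|^2+E(f)^2=f^2+|\nabla f|^2$. The $L^2$ inner product of the pairs generated by $f$ and $g$ is therefore $\int_M gLf\,d\mu$. The Euler-Arnold equation of the corresponding right-invariant metric reads
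\begin{equation}\label{weak}
\frac{d}{dt}\int_M mg\,d\mu=\int_M m\{f,g\}\,d\mu\qquad\text{for all }g\in C^\infty(M),
\end{equation}
and by \eqref{div} this is the weak form of \eqref{main}.

A \emph{solution} will mean a continuous curve $f$ in $H^{s+1}$ satisfying \eqref{weak}. By \eqref{main}, its momentum $m$ is then a $C^1$ curve in $H^{s-2}$. A \emph{geodesic} is a curve in $\Padc$ with $\dot\eta=(\Sop f)\circ\eta$ and $\dot\Lambda=E(f)\circ\eta$ for some solution $f$.

\subsection{Sobolev spaces and twisted operators}

Put $k=s-1$, so that $k\ge n+1$. The letter $C$ denotes constants depending only on $M$, $\theta$, the metric, and $s$. We use the following standard facts; see \cite{EM,IKT,taylor}.

\begin{itemize}
\item[(S1)] For real $r$, the norm $\norm{L^{r/2}g}_{L^2}$ is equivalent to $\norm{g}_{H^r}$. If $r>n+1/2$, then $H^{r+j}\subset C^j$, multiplication $H^r\times H^j\to H^j$ is bounded for $0\le j\le r$, and left composition with a smooth map is a smooth operation on $H^r$.
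\item[(S2)] $\Diffs$ is a Hilbert manifold and a topological group, with smooth right translations. The map $(g,\eta)\mapsto g\circ\eta$ is continuous from $H^j\times\Diffs$ to $H^j$ for $0\le j\le s$.
\item[(S3)] Moser's product inequality~\cite[Chapter 13, Proposition 3.6]{taylor} holds on Euclidean space for $|\alpha|+|\beta|\le k$:
$$
\norm{\partial^\alpha F\,\partial^\beta G}_{L^2}\le C\big(\norm{F}_{L^\infty}\norm{G}_{H^k}+\norm{F}_{H^k}\norm{G}_{L^\infty}\big).
$$
We apply it on $M$ by using cutoff functions in a finite atlas.
\end{itemize}

Write $\Pad=\Diffs\times H^s$. Omori~\cite{omori} showed that $\Padc$ is a smooth submanifold of $\Pad$. We need this only to give a meaning to the phrase ``smooth vector field on $\Padc$.''

For an operator $P$ on functions and $\eta\in\Diffs$, the \emph{twisted operator} is $P_\eta h=\big(P(h\circ\eta^{-1})\big)\circ\eta$. Note that $(PQ)_\eta=P_\eta Q_\eta$.

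\begin{lemma}\label{twisted}
Let $P$ be a scalar differential operator of order at most $r$ with smooth coefficients, and let $j$ be an integer with $r\le j\le s$. Then $\eta\mapsto P_\eta$ is a smooth map from $\Diffs$ to the Banach space of bounded operators $H^j\to H^{j-r}$. If $P=X_1\cdots X_r$ is a product of smooth vector fields and $\eta(t)$ is a $C^1$ curve with $\dot\eta=u\circ\eta$, then
$$
\frac{d}{dt}P_\eta=[u,P]_\eta,\qquad\text{where}\quad [u,P]=\sum_{i=1}^r X_1\cdots[u,X_i]\cdots X_r .
$$
\end{lemma}

\begin{proof}
Every $P$ is a finite sum of products of smooth functions and at most $r$ smooth vector fields, so it suffices to treat one factor. The twist of a function $a$ is multiplication by $a\circ\eta$, which depends smoothly on $\eta$ in $H^s$. The twist of a vector field $X$ is differentiation along
$$
\eta^*X=(D\eta)^{-1}(X\circ\eta).
$$
This field is a smooth function of the $1$-jet of $\eta$, so it depends smoothly on $\eta$ in $H^{s-1}$. The first claim now follows from the multiplication property in (S1). Differentiating the displayed formula in $t$ gives $\frac{d}{dt}\eta^*X=\eta^*[u,X]$, and the product rule gives the second claim.
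\end{proof}

\section{Local and global existence}

Equation \eqref{main} says that $e^{(n+2)\Lambda}\,m\circ\eta$ is constant along a geodesic. This suggests the following definition. Given $m_0\in H^k$ and any $(\eta,\Lambda)\in\Pad$, not necessarily in $\Padc$, set
\begin{equation}\label{hmf}
h=e^{-(n+2)\Lambda}m_0,\qquad m=h\circ\eta^{-1},\qquad f=L^{-1}m,
\end{equation}
and
$$
U(\eta,\Lambda;m_0)=\big((\Sop f)\circ\eta,\;E(f)\circ\eta\big).
$$
On $\Padc$ this is the vector field of \cite[Theorem 3.1]{EP}.

\begin{theorem}\label{local}
Let $M$ be a compact contact manifold of dimension $2n+1$ with an associated metric, and let $s>n+3/2$ be an integer. Then $U$ is $C^\infty$ on $\Pad\times H^{s-1}$, and for each $m_0$ it restricts to a $C^\infty$ vector field on $\Padc$.

If $f_0\in H^{s+1}$ and $m_0=Lf_0$, the maximal integral curve of $U$ through $(\id,0)$ is a geodesic with initial velocity $(\Sop f_0,E(f_0))$. It depends smoothly on $(t,f_0)$, and its interval of definition $(-t_b,t_e)$ satisfies
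\begin{equation}\label{lifespan}
t_b,\,t_e\ge \delta/\norm{m_0}_{H^{s-1}}
\end{equation}
with $\delta>0$ independent of $f_0$. Its stream function is the unique solution of \eqref{main} with $f(0)=f_0$.
\end{theorem}

\begin{proof}
Embed $M$ in a Euclidean space. Each component of $U$ then has the form $(Pf)\circ\eta$, where $P$ is a scalar first-order operator with smooth coefficients. We must show that this is a smooth $H^s$-valued function of $(\eta,\Lambda,m_0)$.

By (S1) and (S2), the operator $L_\eta\colon H^s\to H^{s-2}$ is invertible. It is smooth in $\eta$ by Lemma \ref{twisted}, and hence so is its inverse. We have $f\circ\eta=L_\eta^{-1}h$ and $L(Pf)=Pm+[L,P]f$, and therefore
\begin{equation}\label{key}
(Pf)\circ\eta=L_\eta^{-1}\Big(P_\eta h+[L,P]_\eta L_\eta^{-1}h\Big).
\end{equation}
The function $h\in H^{s-1}$ is smooth in $(\Lambda,m_0)$, and $[L,P]$ has order at most two. By Lemma \ref{twisted}, both terms in parentheses are smooth with values in $H^{s-2}$. Thus $U$ is smooth.

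By the existence theorem for ordinary differential equations~\cite{lang}, $U$ has a local flow, defined on an open set and smooth in time, initial point, and $m_0$. Since $U$ vanishes when $m_0=0$, there is a $\delta>0$ such that the curve through $(\id,0)$ exists for $|t|\le1$ whenever $\norm{m_0}_{H^k}\le\delta$. Since $U$ is linear in $m_0$, rescaling time gives \eqref{lifespan}.

Along any integral curve, with $u=\Sop f$,
$$
\partial_t\big(e^{-\Lambda}\eta^*\theta\big)=e^{-\Lambda}\eta^*\big(\Lie_u\theta-E(f)\theta\big)=0.
$$
So the flow preserves $\Padc$, and $U$ is tangent to it. On the curve through $(\id,0)$, the function $f$ is continuous in $H^{s+1}$ by (S2), and $\eta^*\mu=e^{(n+1)\Lambda}\mu$ by \eqref{div}. A change of variables gives
$$
\int_M mg\,d\mu=\int_M m_0\,e^{-\Lambda}\,(g\circ\eta)\,d\mu
$$
for every continuous $g$. For smooth $g$ we have $\partial_t(e^{-\Lambda}g\circ\eta)=e^{-\Lambda}\{f,g\}\circ\eta$, and \eqref{weak} follows. Hence the curve is a geodesic.

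Finally let $\bar f$ be another solution with the same initial value, and put $w=f-\bar f$. Subtract the two equations and test against $w$. Since $\{\bar f,w\}=\{f,w\}$, we get
$$
\frac12\frac{d}{dt}\int_M wLw\,d\mu=\int_M (Lw)\big(u(w)-wE(f)\big)\,d\mu .
$$
After one integration by parts on the right, second derivatives of $w$ occur only in the term $\frac12u(|\nabla w|^2)$, whose integral is $-\frac12\int_M|\nabla w|^2\diver u\,d\mu$. The right side is therefore at most $C\norm{f}_{C^2}\int_M wLw\,d\mu$ in absolute value, and Gronwall's inequality gives $w=0$.
\end{proof}

Formula \eqref{hmf} shows that a bound on $\Lambda$ gives a bound on $\norm{m}_{L^\infty}$. The energy estimate will call for a bound on $\norm{f}_{C^2}$ instead. The next lemma shows that the two differ only by a logarithm.

\begin{lemma}\label{log}
If $m\in H^k$ and $f=L^{-1}m$, then
$$
\norm{f}_{C^2}\le C\big(1+\norm{m}_{L^\infty}\big)\log\big(e+\norm{m}_{H^k}\big).
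$$
\end{lemma}

\begin{proof}
All three norms are continuous functions of $m\in H^k$, so we may assume that $m$ is smooth. For $0\le\tau\le1$ let $v(\tau)=e^{-\tau L}m$ and $q_j=|\nabla^jv|^2$. By the Ricci identity, $\nabla^j\Delta v-\Delta\nabla^jv$ is a linear expression in $v,\nabla v,\dots,\nabla^jv$ with smooth coefficients. Since $v_\tau=\Delta v-v$, there is a constant $K\geq 0$ such that
\begin{equation}\label{bochner}
(\partial_\tau-\Delta)q_j\le-2q_{j+1}+K(q_0+\dots+q_j),\qquad j=0,1,2.
\end{equation}
Hence $Q=q_0+\tau q_1+\tau^2q_2$ satisfies
$$
(\partial_\tau-\Delta)Q\le(q_1+2\tau q_2)-2(q_1+\tau q_2)+3KQ\le3KQ .
$$
At $\tau=0$ we have $Q=m^2$, so the maximum principle gives $Q\le e^{3K}\norm{m}_{L^\infty}^2$. Thus
\begin{equation}\label{large}
\norm{v(\tau)}_{C^2}\le C\tau^{-1}\norm{m}_{L^\infty}.
\end{equation}
On the other hand $H^{k+7/4}\subset C^2$, because $k\ge n+1$. The spectral theorem and the inequality $x^{7/8}e^{-\tau x}\le\tau^{-7/8}$ then give
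\begin{equation}\label{small}
\norm{v(\tau)}_{C^2}\le C\norm{L^{7/8}e^{-\tau L}m}_{H^k}\le C\tau^{-7/8}\norm{m}_{H^k}.
\end{equation}

Now write $f=e^{-L}f+\int_0^1v(\tau)\,d\tau$. The first term has $C^2$ norm at most $C\norm{m}_{L^2}\le C\norm{m}_{L^\infty}$, again by the spectral theorem. Using \eqref{small} on $(0,\epsilon)$ and \eqref{large} on $(\epsilon,1)$, we obtain
$$
\norm{f}_{C^2}\le C\Big(\epsilon^{1/8}\norm{m}_{H^k}+\big(1+\log(1/\epsilon)\big)\norm{m}_{L^\infty}\Big).
$$
Take $\epsilon=(e+\norm{m}_{H^k})^{-8}$.
\end{proof}

\begin{theorem}\label{global}
Under the hypotheses of Theorem \ref{local}, let $f$ be an $H^{s+1}$ solution of \eqref{main} on $[0,T)$, with $T<\infty$. Then $f$ and its geodesic extend beyond time $T$, in the same Sobolev classes, if and only if
\begin{equation}\label{criterion}
\int_0^T\norm{E(f)(t)}_{L^\infty}\,dt<\infty .
\end{equation}
\end{theorem}

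\begin{proof}
Necessity is immediate from $H^{s+1}\subset C^1$. Assume \eqref{criterion}, and suppose for contradiction that $t_e\le T$. By uniqueness, $f$ is given by \eqref{hmf} on $[0,t_e)$. Since $\dot\Lambda=E(f)\circ\eta$, the function $\Lambda$ is bounded there, and hence so is $\norm{m}_{L^\infty}$.

Choose finitely many smooth vector fields that span every tangent space of $M$. Let $Y=\sum_P\norm{Pm}_{L^2}^2$, where $P$ runs over all products of at most $k$ of these fields, the empty product included. Then $Y$ is comparable to $\norm{m}_{H^k}^2$. Changing variables, we have
$$
\norm{Pm}_{L^2}^2=\int_M(P_\eta h)^2e^{(n+1)\Lambda}\,d\mu .
$$
Here $h$ is a smooth curve in $H^k$, with $\dot h=-(n+2)\big(mE(f)\big)\circ\eta$, and $P_\eta$ is a smooth curve of bounded operators $H^k\to L^2$. So we may differentiate, and Lemma \ref{twisted} gives
\begin{align*}
\frac{d}{dt}\norm{Pm}_{L^2}^2&=2\int_M(Pm)\Big([u,P]m-(n+2)P\big(mE(f)\big)\Big)\,d\mu\\
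&\qquad+(n+1)\int_M(Pm)^2E(f)\,d\mu .
\end{align*}

For a smooth field $X$, the coefficients of $[u,X]$ involve at most two derivatives of $f$. In coordinates, both $[u,P]m$ and $P(mE(f))$ are therefore sums of terms
$$
a\,\partial^\alpha(\partial^\gamma f)\,\partial^\beta m,\qquad a\text{ smooth},\quad|\gamma|\le2,\quad|\alpha|+|\beta|\le k .
$$
By (S3), each such term has $L^2$ norm at most
$$
C\big(\norm{f}_{C^2}\norm{m}_{H^k}+\norm{f}_{H^{k+2}}\norm{m}_{L^\infty}\big)\le C\norm{f}_{C^2}\norm{m}_{H^k},
$$
where we used $m=Lf$. Thus $\dot Y\le C\norm{f}_{C^2}Y$, and Lemma \ref{log} yields
\begin{equation}\label{loglog}
\frac{d}{dt}\log\log(e+Y)\le C\big(1+\norm{m}_{L^\infty}\big).
\end{equation}
It follows that $\norm{m}_{H^k}\le B$ on $[0,t_e)$ for some $B>0$.

Pick $t_0\in[0,t_e)$ with $t_e-t_0<\delta/B$. By \eqref{lifespan}, the integral curve $(\xi,\Phi)$ of $U(\,\cdot\,;m(t_0))$ through $(\id,0)$ exists on $[0,\delta/B)$. Its right translate
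$$
\big(\xi\circ\eta(t_0),\;\Phi\circ\eta(t_0)+\Lambda(t_0)\big)
$$
is an integral curve of $U(\,\cdot\,;m_0)$, since \eqref{hmf} assigns the same $m$ to both curves. The translate starts at $(\eta(t_0),\Lambda(t_0))$, so it continues the geodesic past $t_e$. This is a contradiction.
\end{proof}

\section{Special cases and further remarks}

\subsection{Compression and quantomorphisms}

The proof of Theorem \ref{global} used \eqref{criterion} only to integrate the right side of \eqref{loglog}. By \eqref{hmf}, a lower bound on $\Lambda$ is enough for that. Since the Jacobian of $\eta$ is $e^{(n+1)\Lambda}$, we obtain a one-sided form of the criterion.

\begin{corollary}
If $t_e<\infty$, then $\int_0^{t_e}\norm{m}_{L^\infty}\,dt=\infty$, the Jacobian of $\eta$ has infimum zero on $[0,t_e)\times M$, and $\int_0^{t_e}\norm{\min(E(f),0)}_{L^\infty}\,dt=\infty$.
\end{corollary}

We also recover the global existence of quantomorphism geodesics, which is proved in \cite[Section 4.1]{EP} for regular contact forms.

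\begin{corollary}
If $E$ is a Killing field and $E(f_0)=0$, then the solution exists for all time and satisfies $E(f)=0$.
\end{corollary}

\begin{proof}
The flow of $E$ preserves $\theta$ and the metric, so it takes solutions to solutions. It fixes $f_0$, and by uniqueness it fixes $f(t)$. Thus $E(f)=0$, and Theorem \ref{global} applies to $f(t)$ and to the reversed solution $-f(-t)$.
\end{proof}

\subsection{Metrics that are not associated}

Ebin and Preston remark that an associated metric is only a convenience, and the same is true here. For an arbitrary metric, take $\mu=\theta\wedge(d\theta)^n$, and define $L$ by requiring $\int_M gLf\,d\mu$ to be the $L^2$ inner product of the pairs generated by $f$ and $g$. By \eqref{Sdef}, the pair $(\Sop f,E(f))$ determines $(f,df)$ at each point. So $L$ is elliptic, positive, and self-adjoint with respect to $\mu$. It has the form $-\Delta'+V+c$, where $\Delta'$ is the Laplacian of another metric, $V$ is a smooth vector field, and $c$ is a smooth function.

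Only two steps used the explicit form of $L$. In the uniqueness proof, $|\nabla w|^2$ is replaced by the length squared in the new metric. In \eqref{bochner}, we take covariant derivatives and norms in the new metric and replace $\partial_\tau-\Delta$ by $\partial_\tau-\Delta'+V$, for which the maximum principle still holds. With these changes both theorems hold for every Riemannian metric on $M$.

\end{document}
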